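\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Reduction-consistent Cahn--Hilliard potentials with constant mobility for any number of phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we construct multi-well potentials for which the $N$-phase Cahn--Hilliard system with constant mobility reduces exactly to each of its subsystems. The construction applies to every $N$ and to all surface tensions for which the gradient energy is positive definite, and it answers a question left open by Boyer and Minjeaud and by Dong. The potentials are explicit nonnegative rational functions of class $C^{2,1}_{\rm loc}$. They are obtained by eliminating the phases one at a time, while a scalar auxiliary variable stores what has been removed. This regularity is optimal: for $N\ge4$, a consistent $C^3$ potential exists if and only if every four phases satisfy an explicit algebraic condition, which fails for generic surface tensions. We also prove that absent phases are nonlinearly stable and that, under the strict triangle inequality and for a large penalty parameter, minimizing interfaces contain no third phase.
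\end{abstract}

\section{Introduction}

Mixtures of three or more immiscible fluids occur in microfluidics, in the production of compound emulsions and in subsurface flow. Diffuse interface models are widely used for such mixtures because they handle triple junctions and changes of topology without tracking them. A basic requirement on these models is \emph{reduction consistency}: if some phases are absent initially, they must remain absent, and the other phases must obey the model of the smaller mixture. A model without this property creates spurious phases at interfaces and junctions.

Boyer and Lapuerta \cite{BL} introduced a consistent Cahn--Hilliard model for three phases. Boyer and Minjeaud \cite{BM} extended the framework to $N$ phases, and Dong \cite{Dong17} coupled it with the Navier--Stokes equations. This framework has three useful features:
\begin{itemize}
\item the pairwise surface tensions are prescribed individually;
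\item the system is a gradient flow of one free energy;
\item the mobility and the gradient coefficients are constant, so that diffusion acts in the bulk and the leading operator is linear.
\end{itemize}
Its consistency depends entirely on the multi-well potential. Boyer and Minjeaud found a consistent quartic potential for equal surface tensions. For unequal ones they explored several potentials, including a non-smooth one, without reaching full consistency; see the accounts in \cite{Dong17,Ren}. The existence of a fully consistent potential for general surface tensions is stated as an open problem in the introductions of \cite{Dong17} and \cite{Dong18}. This is the problem that we solve.

There are two difficulties. The first is that consistency imposes both Dirichlet and Neumann data on all faces of a simplex whose dihedral angles are determined by the surface tensions. The second is that the data on a face may depend only on the phases of that face, and yet they must be compatible with every phase that could be added later.

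The literature contains at least four ways of avoiding these difficulties. The first is to require consistency with two-phase subsystems only \cite{Dong17}. The second is to use a degenerate mobility, which switches off the flux of an absent phase \cite{Toth,Dong18,tEB}; this also changes the diffusive dynamics, as the coarsening tests in \cite{Ren} show. The third is to keep the mobility constant and to correct the fluxes instead of the free energy \cite{Ren}. The fourth is to replace the volume fractions by nested binary order parameters with variable gradient coefficients \cite{Zhang}; consistent energies are then built inductively on a cube. A related question is whether an energy reproduces the prescribed surface tensions in the sharp interface limit \cite{Baldo}. Bretin and Masnou \cite{BrM} gave explicit energies with this property for $\ell^1$-embeddable surface tensions.

In this work we keep the constant mobility, the variational structure and the classical quartic double well, and we obtain consistency with all subsystems (Theorem~\ref{thm:main}). We then determine exactly when a smoother potential exists (Theorem~\ref{thm:sharp}). For generic surface tensions and $N\ge4$ there is no consistent $C^3$ potential, and in particular no polynomial one of any degree. For the new potentials we prove that small amounts of an absent phase stay small for all time (Theorem~\ref{thm:stab}) and that minimizing interfaces involve two phases only (Theorem~\ref{thm:prof}). If the double well may be modified, these results extend to all surface tensions satisfying the strict triangle inequality (Theorem~\ref{thm:metric}).

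The construction combines two known devices. One is to pass a single scalar variable through the components in turn, so that a quadratic quantity is balanced exactly at each stage. In time discretization this is the component-wise scalar auxiliary variable technique of Kou, Sun and Wang \cite{KSW}, based on \cite{SXY}; we apply it in composition space. The other is blending with inverse-distance weights, due to Shepard \cite{Shep} and also used for transfinite interpolation on triangles \cite{Barn}. The description of the admissible surface tensions by a Euclidean simplex can be found in \cite{WX}.

The paper is arranged as follows. Section 2 describes the model and the consistency conditions. In Section 3 we construct the potentials and prove that their regularity is optimal. Section 4 treats the stability of absent phases and of interfaces. Examples are given in Section 5 and conclusions in Section 6.

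\section{Mathematical model of $N$-phase mixtures}

In this section, we recall the model of \cite{BM,Dong17} and write it in a geometric form.

Let $I=\{1,\dots,N\}$. The volume fractions $c_i$ satisfy $\sum_ic_i=1$, and the surface tensions satisfy $\sigma_{ij}=\sigma_{ji}>0$ for $i\ne j$ and $\sigma_{ii}=0$. The matrix $\sigma$ is called \emph{admissible} if
\begin{equation}\label{eq:adm}
|\xi|^2:=-\sum_{i<j}\sigma_{ij}\xi_i\xi_j>0\qquad\text{for all }\xi\ne0\text{ with }\sum_i\xi_i=0 .
\end{equation}
This is the condition for the gradient energy below to be positive definite. It is inherited by the submatrices $\sigma_S=(\sigma_{ij})_{i,j\in S}$. We assume it everywhere except in Subsection~\ref{sec:metric} and the example that illustrates it.

The form \eqref{eq:adm} makes the hyperplane $E=\{\sum_ic_i=1\}$ a Euclidean space of dimension $N-1$, in which we fix an origin. The pure phases are the vertices $v_1,\dots,v_N$ of a simplex with $|v_i-v_j|^2=\sigma_{ij}$, and the $c_i$ are the barycentric coordinates of the point $z=\sum_ic_iv_i$. They are not restricted to $[0,1]$. We write $D$ for derivatives in $E$ and $\nabla$ for derivatives in physical space, and we set
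\[
\alpha_{ij}=Dc_i\cdot Dc_j,\qquad V=\{v_1,\dots,v_N\},\qquad E_S=\{z: c_k(z)=0\text{ for }k\notin S\}.
\]
Since $\sum_j\alpha_{ij}=0$ and $\sum_j\alpha_{ij}v_j=Dc_i$, we have
\begin{equation}\label{eq:alpha}
\sum_j\alpha_{ij}\sigma_{jk}=\gamma_i-2\delta_{ik},
\end{equation}
with $\gamma_i$ independent of $k$. Up to a constant factor, $\alpha$ is therefore the mobility matrix of \cite{BM}.

Let $\Omega\subset\R^d$, $d\le3$, be a smooth bounded domain, and let $\ep,M>0$. Given a potential $F:E\to\R$, the free energy of $u=\sum_ic_iv_i:\Omega\to E$ is
\begin{equation}\label{eq:energy}
\mathcal F(u)=\int_\Omega\Big(\frac{12}{\ep}F-\frac{3\ep}{4}\sum_{i<j}\sigma_{ij}\nabla c_i\cdot\nabla c_j\Big)dx
=\int_\Omega\Big(\frac{12}{\ep}F(u)+\frac{3\ep}{4}|\nabla u|^2\Big)dx .
\end{equation}
The governing equations are $\partial_tc_i=M\sum_j\alpha_{ij}\Delta(\delta\mathcal F/\delta c_j)$. By \eqref{eq:alpha} they are equivalent to
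\begin{equation}\label{eq:CH}
\partial_tu=M\Delta\mu,\qquad \mu=\frac{12}{\ep}DF(u)-\frac{3\ep}{2}\Delta u ,
\end{equation}
and we impose homogeneous Neumann conditions on $u$ and $\mu$.

A \emph{consistent hierarchy} assigns a potential $F^\sigma\in C^1(E)$ to every $N\ge2$ and every admissible $\sigma$, independently of the labelling of the phases, in such a way that the following conditions hold.
\begin{description}
\item[(C1)] For $N=2$, $F^\sigma=\sigma_{12}c_1^2c_2^2$.
\item[(C2)] For $S\subset I$ with $|S|\ge2$, the restriction of $F^\sigma$ to $E_S$ is $F^{\sigma_S}$.
\item[(C3)] For every $k$, $\;Dc_k\cdot DF^\sigma=\sum_j\alpha_{kj}\,\partial F^\sigma/\partial c_j$ vanishes wherever $c_k=0$.
\end{description}
Condition (C3) removes the source term from the equation of an absent phase. It says that at each point of $E_S$ the vector $DF^\sigma$ is tangent to $E_S$. With (C2), this gives
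\begin{equation}\label{eq:red}
DF^\sigma=DF^{\sigma_S}\qquad\text{on }E_S .
\end{equation}
Hence, if $u$ takes values in $E_S$, then $\mu$, the diffusive fluxes and the capillary stress are those of the mixture $S$. This is the stronger form of consistency that is needed for the coupling with a momentum equation in \cite{Dong17}.

\section{Reduction-consistent potentials}

In this section, we first construct a consistent hierarchy and then show that its regularity cannot be improved.

The following observation guides the construction. Suppose that $F\in C^2$ satisfies (C3). Differentiating along $\{c_k=0\}$ shows that $Dc_k$ is an eigenvector of $D^2F$ there. Where $c_k=c_l=0$, the eigenvalues of $Dc_k$ and $Dc_l$ must coincide unless $\alpha_{kl}=0$. The curvature of $F$ across a face must therefore, in general, be the same for all absent phases. For this reason we define the potential of each subsystem on the whole of $E$, with a transverse part that is the same for all subsystems.

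\subsection{Component-wise construction}

For nonempty $S\subset I$, let $\pi_S$ be the orthogonal projection onto $E_S$, and put
\[
c_i^S=c_i\circ\pi_S,\qquad \alpha^S_{ij}=Dc_i^S\cdot Dc_j^S\quad(i,j\in S),\qquad s_S(z)=|z-\pi_Sz|^2 .
\]
We abbreviate $S\setminus\{i\}$ to $S\setminus i$ and $\{i,j\}$ to $ij$. The scalar $s_S$ is the auxiliary variable. Eliminating phase $i$ from $S$ amounts to the update
\begin{equation}\label{eq:sweep}
c_j^{S\setminus i}=c_j^S-\frac{\alpha^S_{ij}}{\alpha^S_{ii}}\,c_i^S,\qquad s_{S\setminus i}=s_S+\frac{(c_i^S)^2}{\alpha^S_{ii}},
\end{equation}
which conserves $|\pi_Sz-v_j|^2+s_S(z)$ for every remaining phase $j$. The order of elimination does not matter, because
\begin{equation}\label{eq:pyth}
\pi_T=\pi_T\circ\pi_S,\qquad s_T=s_T\circ\pi_S+s_S\qquad(T\subset S).
\end{equation}

Fix a parameter $\Lambda\ge0$ and let $q(\tau)=\tau(1-\tau)$. For one and two phases we define
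\begin{equation}\label{eq:base}
F_{\{i\}}=s_{\{i\}}=|z-v_i|^2,\qquad F_{ij}=\sigma_{ij}\,q(c_j^{ij})^2+s_{ij},
\end{equation}
and for $|S|\ge3$ we define recursively
\begin{equation}\label{eq:rec}
F_S=\frac1{\omega_S}\Big(\Lambda+\sum_{i\in S}(c_i^S)^{-4}F_{S\setminus i}\Big),\qquad \omega_S=\sum_{i\in S}(c_i^S)^{-4}.
\end{equation}
Initially, \eqref{eq:rec} has a meaning only on the set $O_S$ where no $c_i^S$ vanishes.

Let $\jb z=1+|z|$, and let $C$ denote constants independent of $z$. We denote by $\X$ the space of $f\in C^2(E)$ such that $D^2f$ is locally Lipschitz and $|D^3f|\le C\jb z$ almost everywhere. Such functions satisfy $|D^rf|\le C\jb z^{4-r}$ for $r\le 3$. We write $f\equiv g$ on $Z$ if $D^rf=D^rg$ on $Z$ for $r=0,1,2$. If $f\in\X$ and $f\equiv0$ on an affine subspace $Z$, then Taylor's formula at the nearest point of $Z$ gives
\begin{equation}\label{eq:taylor}
|D^rf(z)|\le C\jb z\dist(z,Z)^{3-r},\qquad 0\le r\le3 .
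\end{equation}
Estimates with $r=3$ are understood almost everywhere.

\begin{lem}\label{lem:ext}
Each $F_S$ extends to a function in $\X$, and
\begin{equation}\label{eq:split}
F_S=F_S\circ\pi_S+s_S .
\end{equation}
If $|S|\ge2$ and $i\in S$, then $F_S\equiv F_{S\setminus i}$ on $\{c_i^S=0\}$.
\end{lem}

\begin{proof}
We argue by induction on $|S|$. For $|S|\le2$ the functions are polynomials of degree at most four and satisfy \eqref{eq:split}. With $\tau=c_j^{ij}$ we have $|z-v_i|^2=\sigma_{ij}\tau^2+s_{ij}$, so that
\[
F_{ij}-F_{\{i\}}=\sigma_{ij}\tau^3(\tau-2).
\]
This proves the last assertion for $|S|=2$.

Now let $|S|\ge3$, and write $c_i$ for $c_i^S$ in the rest of the proof. For distinct $i,j\in S$ put
\[
R_{ij}=F_{S\setminus j}-F_{S\setminus i}\in\X,\qquad Z_{ij}=\{c_i=c_j=0\}.
\]
If $z\in Z_{ij}$, then $\pi_Sz\in E_{S\setminus\{i,j\}}$, and thus $c_j^{S\setminus i}(z)=c_i^{S\setminus j}(z)=0$ by \eqref{eq:pyth}. By the induction hypothesis, both $F_{S\setminus i}$ and $F_{S\setminus j}$ agree to second order with $F_{S\setminus\{i,j\}}$ at $z$. Hence
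\begin{equation}\label{eq:compat}
R_{ij}\equiv0\quad\text{on }Z_{ij}.
\end{equation}
The vectors $Dc_i$ and $Dc_j$ are linearly independent because $|S|\ge3$. Therefore $\dist(z,Z_{ij})\le C(|c_i|+|c_j|)$.

Let $z\in O_S$, let $h=\min_{l\in S}|c_l(z)|$, and choose $i$ with $|c_i(z)|=h$. From \eqref{eq:rec},
\begin{equation}\label{eq:diff}
F_S-F_{S\setminus i}=\frac1{\omega_S}\Big(\Lambda+\sum_{j\in S\setminus i}c_j^{-4}R_{ij}\Big).
\end{equation}
Since $|c_j|\ge h$ at $z$, \eqref{eq:taylor} and \eqref{eq:compat} give $|D^rR_{ij}|\le C\jb z|c_j|^{3-r}$. Consequently,
\[
|D^r(c_j^{-4}R_{ij})|\le C\jb z|c_j|^{-1-r}\le C\jb zh^{-1-r},\qquad 0\le r\le3 .
\]
The constant $\Lambda$ obeys the same final bound, because $h\le C\jb z$. Moreover, $\omega_S\ge h^{-4}$ and $|D^r\omega_S|\le Ch^{-4-r}$, so that $|D^r(1/\omega_S)|\le Ch^{4-r}$. Applying the Leibniz rule to \eqref{eq:diff}, we obtain
\begin{equation}\label{eq:key}
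|D^r(F_S-F_{S\setminus i})(z)|\le C\jb zh^{3-r},\qquad0\le r\le3 .
\end{equation}
In particular, $|D^3F_S|\le C\jb z$ on $O_S$.

Next let $z_0\notin O_S$ and $J=\{i\in S:c_i(z_0)=0\}$. By \eqref{eq:compat}, for each $r\le2$ the value $D^rF_{S\setminus i}(z_0)$ is the same for all $i\in J$. For $z\in O_S$ near $z_0$, the index $i$ in \eqref{eq:key} belongs to $J$, and $h\to0$ as $z\to z_0$. Thus $D^rF_S(z)$ converges to this common value. So $F_S$, $DF_S$ and $D^2F_S$ extend continuously to $E$.

The complement of $O_S$ is a finite union of hyperplanes. Integrating along segments that cross them finitely often, and passing to the limit for the other segments, we see that the extension is of class $C^2$ and belongs to $\X$. The limits just computed show that $F_S\equiv F_{S\setminus i}$ on $\{c_i=0\}$.

Finally, the induction hypothesis and \eqref{eq:pyth} give $F_{S\setminus i}=F_{S\setminus i}\circ\pi_S+s_S$. The weights $c_i^{-4}/\omega_S$ sum to one, and both they and $\omega_S$ depend only on $\pi_Sz$. This proves \eqref{eq:split}.
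\end{proof}

We can now prove that the construction is consistent.

\begin{thm}\label{thm:main}
For each $\Lambda\ge0$, the potentials $F^\sigma=F_I$ form a consistent hierarchy. For every admissible $\sigma$, the potential $F=F^\sigma$ is the continuous extension of a rational function, belongs to $\X$, vanishes on $V$, and satisfies
\begin{equation}\label{eq:coer}
F(z)\ge\tfrac14\dist(z,V)^2 .
\end{equation}
Moreover, for every nonempty $S\subset I$ and $r=0,1,2$,
\begin{equation}\label{eq:normal}
\big|D^r\big(F-F\circ\pi_S-s_S\big)(z)\big|\le C\jb z\,|z-\pi_Sz|^{3-r}.
\end{equation}
\end{thm}

\begin{proof}
The definition is symmetric in the phases, it involves only rational operations, and it satisfies (C1). A point of $E_S$ is fixed by $\pi_T$ for every $T\supset S$. Removing the indices of $I\setminus S$ one at a time and using Lemma~\ref{lem:ext}, we find
\begin{equation}\label{eq:jets}
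F\equiv F_S\quad\text{on }E_S .
\end{equation}
On $E_S$, the recursion for $F_S$ involves only the geometry of the simplex $(v_i)_{i\in S}$, so it is the recursion for the mixture $\sigma_S$. This proves (C2), and \eqref{eq:jets} also gives $F(v_i)=0$.

By \eqref{eq:split}, $DF_S$ is tangent to $E_S$ on $E_S$. Taking $S=I\setminus k$ in \eqref{eq:jets} gives (C3). By \eqref{eq:split} and \eqref{eq:jets} we also have $F_S=F\circ\pi_S+s_S$, so \eqref{eq:normal} follows from \eqref{eq:taylor}.

Formula \eqref{eq:rec} implies $F_S\ge\min_{i\in S}F_{S\setminus i}$, and hence $F\ge\min_{i\ne j}F_{ij}$. Since $q(\tau)^2\ge\frac14\min\{\tau^2,(1-\tau)^2\}$ for all real $\tau$, we have $F_{ij}\ge\frac14\min\{|z-v_i|^2,|z-v_j|^2\}$. This proves \eqref{eq:coer}.
\end{proof}

The lower bound \eqref{eq:coer} holds even for $\Lambda=0$ and even in the case of total spreading, where $\sigma_{ij}>\sigma_{ik}+\sigma_{kj}$ for some triple.

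\subsection{Optimal regularity}

We now ask when a smoother potential exists. For a set $S$ of four phases, define
\begin{equation}\label{eq:beta}
\beta_l^S=\frac1{\alpha^S_{ll}}\prod_{i\in S\setminus l}\alpha^S_{il},\qquad l\in S .
\end{equation}
These are rational functions of $\sigma_S$. For a single matrix $\sigma$, we call $F\in C^1(E)$ \emph{weakly consistent} if it satisfies (C3) and equals $\sigma_{ij}c_i^2c_j^2$ on each line $E_{ij}$. Every member of a consistent hierarchy has this property.

\begin{thm}\label{thm:sharp}
Let $N\ge4$ and let $\sigma$ be admissible. The following statements are equivalent.
\begin{itemize}
\item[\rm(i)] There is a weakly consistent potential that is $C^3$ in a neighborhood of $V$.
\item[\rm(ii)] For every set $S$ of four phases, the four numbers $\beta_l^S$ are equal.
\item[\rm(iii)] There is a weakly consistent polynomial of degree at most four.
\end{itemize}
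The matrices that satisfy these conditions lie in the zero set of a nonzero polynomial. In particular, no consistent hierarchy consists of $C^3$ potentials.
\end{thm}

\begin{proof}
Let $d_i=|z-v_i|^2$, and consider the quartic
\begin{equation}\label{eq:G}
G=\sum_ic_i^2d_i-\sum_{i<j}\sigma_{ij}c_i^2c_j^2 .
\end{equation}
It equals $\sigma_{ij}c_i^2c_j^2$ on $E_{ij}$, and its restriction to $E_S$ is given by the same formula for $\sigma_S$. With $g^i_{jk}=(v_j-v_i)\cdot(v_k-v_i)$, we have
\[
d_i=\sum_j\sigma_{ij}c_j^2+2\sum_{j<k}g^i_{jk}c_jc_k,\qquad Dd_i\cdot Dc_l=2(c_l-\delta_{il}).
\]
Differentiating \eqref{eq:G}, we obtain
\begin{equation}\label{eq:DG}
DG\cdot Dc_l=4\sum_i\alpha_{il}\,c_i\sum_{\substack{j<k\\ j,k\ne i}}g^i_{jk}c_jc_k\qquad\text{on }\{c_l=0\}.
\end{equation}
Each term contains three different volume fractions. Hence $DG$ is tangent to every line $E_{ij}$. For $N=4$, \eqref{eq:DG} takes the form
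\begin{equation}\label{eq:b}
DG\cdot Dc_l=b_l\prod_{i\ne l}c_i\quad\text{on }\{c_l=0\},\qquad \frac{b_l}{\alpha_{ll}}=A_1\beta_l+A_2,
\end{equation}
where $A_1>0$ and $A_2$ do not depend on $l$. The second identity is computed in Appendix~\ref{app:b}.

We first show that (i) implies (ii). Since $DF$ is tangent to every $E_S$, the restriction of a weakly consistent $F$ to $E_S$ is weakly consistent for $\sigma_S$. So we may assume that $N=4$. The function $H=F-G$ vanishes on the three lines through $v_1$, and its gradient is tangent to them. Hence $DH$ vanishes on these lines too. They are the axes of the coordinates $(c_2,c_3,c_4)$ at $v_1$. The only monomial of degree at most three that can occur in the Taylor expansion of $H$ is therefore $c_2c_3c_4$; call its coefficient $\theta$. At the point with $c_4=0$ and $c_2=c_3=t$, condition (C3) and \eqref{eq:b} give
\[
0=DF\cdot Dc_4=(b_4+\theta\alpha_{44})\,t^2+o(t^2).
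\]
Thus $b_4/\alpha_{44}=-\theta$, and in the same way $b_2/\alpha_{22}=b_3/\alpha_{33}=-\theta$. It follows that $\beta_2=\beta_3=\beta_4$. The same argument at $v_2$ gives $\beta_1=\beta_3$.

Next assume (ii). For $|S|=4$, let $\theta_S$ be the common value of the numbers $-b_l/\alpha_{ll}$ of the mixture $S$, and put
\[
F=G+\sum_{|S|=4}\theta_S\prod_{i\in S}c_i .
\]
This quartic has the required values on the lines $E_{ij}$. Let $|T|=3$, $l\notin T$ and $S=T\cup\{l\}$. By \eqref{eq:b}, applied in $E_S$, we have $DF\cdot Dc_l^S=0$ on $E_T$. As $l$ varies, the vectors $Dc_l^{T\cup\{l\}}$ span the normal space of $E_T$. Hence $DF$ is tangent to $E_T$ for every triple $T$.

Now fix $l$. On $\{c_l=0\}$ the function $DF\cdot Dc_l$ can be written as a homogeneous cubic in $(c_i)_{i\ne l}$, because $\sum_ic_i=1$. This cubic vanishes on $E_T$ for every triple $T\subset I\setminus l$. Each of its monomials involves at most three variables, so all its coefficients vanish. This proves (C3), and hence (iii).

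Clearly (iii) implies (i). Finally, Subsection~\ref{sec:four} gives an admissible $4\times4$ matrix with $\beta_1\ne\beta_3$. So $\beta^S_1-\beta^S_3$, with $S=\{1,2,3,4\}$, is a nonzero rational function of $\sigma$, and the last two assertions follow.
\end{proof}

\section{Stability of absent phases and interfaces}

Conditions (C1)--(C3) are algebraic. They would be of little use if an absent phase grew from a small perturbation, or if a third phase lowered the energy of an interface. In this section, we exclude both effects for the potential $F$ of Theorem~\ref{thm:main}. We denote the inner product and norm of $L^2(\Omega)$ by $(\cdot,\cdot)$ and $\|\cdot\|$.

\subsection{Nonlinear stability of absent phases}

For $u_0\in H^1(\Omega;E)$, the system \eqref{eq:CH} has a unique global weak solution, and $\mathcal F(u(t))\le\mathcal F(u_0)$; see Appendix~\ref{app:wp}. Fix a nonempty $S\subsetneq I$ and put
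\[
y=u-\pi_Su=\sum_{k\notin S}c_k\,(v_k-\pi_Sv_k).
\]
The vectors in this sum are linearly independent, so $|y|$ is comparable to $\sum_{k\notin S}|c_k|$. The spatial mean $\bar y$ of $y$ is conserved. The next result is a nonlinear, global-in-time version of the dynamical consistency of \cite{BL}.

\begin{thm}\label{thm:stab}
For every $R>0$ there are $\delta,\nu,C>0$ such that, if $\mathcal F(u_0)\le R$ and $\|y(0)\|\le\delta$, then
\begin{equation}\label{eq:stab}
\|y(t)-\bar y\|\le e^{-\nu t}\|y(0)-\bar y\|+C|\bar y|^2\qquad\text{for all }t\ge0 .
\end{equation}
In particular, if the phases outside $S$ are absent initially, they remain absent, and $u$ is the solution of the system for the mixture $S$.
\end{thm}

\begin{proof}
By \eqref{eq:coer} and the energy inequality, $\|u(t)\|_{H^1}$ is bounded in terms of $R$. Let $Q$ be the orthogonal projection onto the normal space of $E_S$. By \eqref{eq:normal},
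\[
Q\,DF(u)=2y+f,\qquad |f|\le C\jb u|y|^2 .
\]
Put $\eta=y-\bar y$. The embedding $H^1\subset L^6$, the Poincar\'e inequality and $\|\nabla\eta\|^2\le\|\eta\|\|\Delta\eta\|$ yield
\begin{equation}\label{eq:f}
\|f\|^2\le C\|\jb u\|_{L^6}^2\|y\|_{L^6}^4\le C\big(|\bar y|^4+\|\eta\|^2\|\Delta\eta\|^2\big).
\end{equation}
We apply $Q$ to \eqref{eq:CH} and test with $\eta$ to obtain
\[
\frac12\frac d{dt}\|\eta\|^2+\frac{24M}\ep\|\nabla\eta\|^2+\frac{3\ep M}2\|\Delta\eta\|^2=\frac{12M}\ep(f,\Delta\eta).
\]
Let $a=3\ep M/4$. By Young's inequality and \eqref{eq:f}, there is a constant $K=K(R)$ with
\[
\frac d{dt}\|\eta\|^2+\big(2a-K\|\eta\|^2\big)\|\Delta\eta\|^2\le K|\bar y|^4 .
\]
Let $\lambda_1$ be the first positive Neumann eigenvalue of $-\Delta$, and let $\nu=a\lambda_1^2/2$. As long as $K\|\eta\|^2\le a$, the inequality $\|\Delta\eta\|\ge\lambda_1\|\eta\|$ gives
\[
\|\eta(t)\|^2\le e^{-2\nu t}\|\eta(0)\|^2+\frac{K}{2\nu}|\bar y|^4 .
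\]
For small $\delta$ the right-hand side is less than $a/(2K)$. By continuity the estimate then holds for all $t$, which proves \eqref{eq:stab}. If $y(0)=0$, then $y=0$ for all time, and \eqref{eq:red} shows that $u$ solves the reduced system.
\end{proof}

\subsection{Interfaces without third phases}

The surface tension generated by \eqref{eq:energy} between phases $i$ and $j$ is the infimum of
\[
\mathcal J(u)=\int_\R\Big(\frac{12}\ep F(u)+\frac{3\ep}4|u'|^2\Big)dx
\]
over all $u\in H^1_{\rm loc}(\R;E)$ with $u(-\infty)=v_i$ and $u(+\infty)=v_j$; compare \cite{Baldo}. If $\sigma_{ij}>\sigma_{ik}+\sigma_{kj}$, then inserting a layer of phase $k$ makes this infimum smaller than $\sigma_{ij}$ for any consistent potential. We therefore let $N\ge3$ and assume the strict triangle inequality
\begin{equation}\label{eq:tri}
\gamma:=\min\{\sigma_{ik}+\sigma_{kj}-\sigma_{ij}:\ i,j,k\text{ distinct}\}>0 .
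\end{equation}

\begin{thm}\label{thm:prof}
Assume \eqref{eq:tri}. There is a number $\Lambda_0(\sigma)$ such that, for all $\Lambda\ge\Lambda_0$, $\ep>0$ and $i\ne j$, the infimum of $\mathcal J$ is $\sigma_{ij}$. The minimizers are exactly the profiles
\begin{equation}\label{eq:tanh}
c_j=1-c_i=\frac12\Big(1+\tanh\frac{2(x-x_0)}\ep\Big),\qquad c_k=0\quad(k\ne i,j),\qquad x_0\in\R .
\end{equation}
\end{thm}

\begin{proof}
We take $(i,j)=(1,2)$. The profiles \eqref{eq:tanh} have energy $\sigma_{12}$, so it suffices to show that every competitor $u$ with $\mathcal J(u)\le\sigma_{12}$ is one of them. We call $6\int\sqrt{F(u)}\,|u'|\,dx$, taken over an interval, the \emph{cost} of that interval. The total cost is at most $\mathcal J(u)$.

We first separate the dependence on $\Lambda$. By \eqref{eq:rec} and Lemma~\ref{lem:ext}, $F=F^0+\Lambda P$, where $F^0$ and $P$ are continuous, nonnegative and independent of $\Lambda$. Let $L$ be the union of the lines $E_{kl}$. If $z\notin L$, then $T=\{k:c_k(z)\ne0\}$ has at least three elements, and \eqref{eq:jets} gives $P(z)\ge1/\omega_T(z)>0$.

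By \eqref{eq:coer}, $\sqrt F\ge\frac12$ outside a fixed ball. Hence $u$ stays in a closed ball $B$ that does not depend on $\Lambda$, $\ep$ or $u$. By \eqref{eq:normal} for $F^0$, there is a $\delta_0>0$, also independent of these, such that
\begin{equation}\label{eq:tube}
F\ge\sigma_{kl}\,q(c_l^{kl})^2+\tfrac12s_{kl}\qquad\text{on }B\cap\{s_{kl}\le\delta_0^2\}.
\end{equation}

For $0<\delta<\delta_0/2$, consider the tubes $U_{kl}=\{s_{kl}<\delta^2\}$ and the balls $B_k=\{|z-v_k|\le A\delta\}$. Two of the lines $E_{kl}$ are either disjoint or meet at a vertex at a nonzero angle. We can therefore fix $A$ so that, for all small $\delta$, the balls are disjoint, different tubes intersect only inside the balls, and $\overline{U_{kl}}$ meets no ball other than $B_k$ and $B_l$. By \eqref{eq:tube}, a path in $B\cap\overline{U_{kl}}$ from $B_k$ to $B_l$ has cost at least
\begin{equation}\label{eq:cross}
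6\sigma_{kl}\int|q(\tau)||\tau'|\,dx\ge\sigma_{kl}-C_0\delta,\qquad\tau=c_l^{kl}(u),
\end{equation}
where $C_0$ is independent of $\delta$. We now fix $\delta$ so that also $NC_0\delta<\min\{\gamma,\delta_0^2\}$.

On the compact set $B\cap\{\dist(\cdot,L)\ge\delta/2\}$ we have $P\ge p$ for some $p>0$. Crossing the layer $\delta/2\le\dist(\cdot,L)\le\delta$ thus costs at least $3\delta\sqrt{\Lambda p}$. We choose $\Lambda_0$ so that this exceeds $\sigma_{12}$ for $\Lambda\ge\Lambda_0$. Then $u$ stays in the union of the tubes.

Set $k_0=1$. After its last visit to $B_{k_0}$, the path $u$ first reaches some other ball $B_{k_1}$. In between it avoids all the balls, so by connectedness it lies in a single tube, which must be $U_{k_0k_1}$. If $k_1\ne2$, we repeat this from the last visit to $B_{k_1}$. We obtain distinct indices $1=k_0,k_1,\dots,k_n=2$ and disjoint intervals on which $u$ crosses the corresponding tubes. If $n\ge2$, then by \eqref{eq:tri} and \eqref{eq:cross} the total cost is at least $\sigma_{12}+\gamma-NC_0\delta>\sigma_{12}$, which is impossible. Hence $n=1$.

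Suppose that $s_{12}(u)>\delta_0^2$ somewhere. Then $u$ crosses the layer $\delta_0/2\le\sqrt{s_{12}}\le\delta_0$ on an interval disjoint from its crossing of $U_{12}$. In this layer $F\ge\delta_0^2/8$ by \eqref{eq:tube}, so the additional cost is at least $\delta_0^2$. The total cost is then at least $\sigma_{12}-C_0\delta+\delta_0^2>\sigma_{12}$, which is again impossible.

Therefore \eqref{eq:tube} with $kl=12$ holds along the whole path. Let $\tau=c_2^{12}(u)$. Using $|u'|^2\ge\sigma_{12}|\tau'|^2$ and $6\int_\R q(\tau)\tau'\,dx=1$, we obtain
\begin{equation}\label{eq:square}
\mathcal J(u)\ge\sigma_{12}+\frac6\ep\int_\R s_{12}(u)\,dx+\frac{3\ep\sigma_{12}}4\int_\R\Big(\tau'-\frac4\ep q(\tau)\Big)^2dx .
\end{equation}
Both integrals must vanish, which gives \eqref{eq:tanh}.
\end{proof}

\subsection{Non-admissible surface tensions}\label{sec:metric}

The strict triangle inequality does not imply \eqref{eq:adm}. When \eqref{eq:adm} fails, the gradient energy in \eqref{eq:energy} is not coercive. We can still obtain a consistent model by moving the differences between the surface tensions into the double wells.

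Let $\sigma$ satisfy \eqref{eq:tri}, and put $\kappa=\min_{i\ne j}\sigma_{ij}$. We give $E$ the metric in which $|v_i-v_j|^2=\kappa$ for all $i\ne j$. We use this metric in the last expression of \eqref{eq:energy}, in \eqref{eq:CH} and in the construction. Define
\[
q_{ij}=q\,\Big(1+\frac{a_{ij}q^2}{1+q^2}\Big)^{1/2},\qquad\text{where }a_{ij}\ge0\text{ is determined by}\quad 6\kappa\int_0^1q_{ij}\,d\tau=\sigma_{ij}.
\]
The number $a_{ij}$ exists and is unique, since the left-hand side of the last equation increases continuously from $\kappa$ to $\infty$. In \eqref{eq:base} we replace $\sigma_{ij}q^2$ by $\kappa q_{ij}^2$. Subsystems keep the same $\kappa$ and $\Lambda$.

\begin{thm}\label{thm:metric}
For every $\sigma$ satisfying \eqref{eq:tri}, the modified potential satisfies the conclusions of Theorems~\ref{thm:main}, \ref{thm:stab} and \ref{thm:prof}, with two changes: the two-phase potentials are $\kappa q_{ij}^2$, and the minimizing profile $c_j$ is the solution of $c_j'=4q_{ij}(c_j)/\ep$ with values in $(0,1)$.
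\end{thm}

\begin{proof}
The function $q_{ij}^2=q^2+a_{ij}q^4/(1+q^2)$ is smooth, rational and invariant under $\tau\mapsto1-\tau$. Its third derivative is $O(1+|\tau|)$, it equals $\tau^2+O(\tau^3)$ near $0$, and it is at least $q^2$. Apart from (C1), these are the only properties of the double well used in Lemma~\ref{lem:ext} and Theorem~\ref{thm:main}. Theorem~\ref{thm:stab} depends only on Theorem~\ref{thm:main}.

In the proof of Theorem~\ref{thm:prof}, replace $\sigma_{kl}$ by $\kappa$ wherever it is the squared length of an edge, and replace $q$ by $q_{kl}$. By the choice of $a_{kl}$, the lower bound in \eqref{eq:cross} is still $\sigma_{kl}-C_0\delta$, and the constant term in \eqref{eq:square} is still $\sigma_{12}$. The rest of the argument is unchanged.
\end{proof}

\section{Examples}

In this section, we illustrate the results for three, four and five phases.

\subsection{Ternary mixture}
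Let $\{i,j,k\}=\{1,2,3\}$, and put $\Sigma_i=\sigma_{ij}+\sigma_{ik}-\sigma_{jk}$ and $\Gamma=\Sigma_1\Sigma_2+\Sigma_1\Sigma_3+\Sigma_2\Sigma_3$. By \eqref{eq:sweep}, the potential \eqref{eq:rec} is
\[
F=\frac{\Lambda+\sum_kc_k^{-4}F_{ij}}{\sum_kc_k^{-4}},\qquad
F_{ij}=\sigma_{ij}\Big(c_i+\frac{\Sigma_jc_k}{2\sigma_{ij}}\Big)^2\Big(c_j+\frac{\Sigma_ic_k}{2\sigma_{ij}}\Big)^2+\frac{\Gamma c_k^2}{4\sigma_{ij}} .
\]
Its second derivative in the unit normal direction of $E_{12}$ equals $2$. For the quartic $\frac12\sum_i\Sigma_iq(c_i)^2$ of \cite{BL}, this derivative is $2-12c_1c_2\Sigma_1\Sigma_2/\Gamma$, which depends on the third phase. In view of the observation at the beginning of Section 3, this is why we do not start the recursion from that quartic.

\subsection{Quaternary mixture}\label{sec:four}
Let $\sigma_{12}=a$ and $\sigma_{34}=b$, and let the other four surface tensions be $1$. For $a+b<4$ this matrix is admissible, with vertices
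\[
v_{1,2}=\big(\pm\tfrac12\sqrt a,\,0,\,0\big),\qquad v_{3,4}=\Big(0,\,\pm\tfrac12\sqrt b,\,\sqrt{1-(a+b)/4}\Big).
\]
With $p=1/(4-a-b)$ we find $\alpha_{11}=p+1/a$, $\alpha_{12}=p-1/a$ and $\alpha_{13}=\alpha_{14}=-p$, and similarly for the other rows. Thus
\[
\beta_1=\beta_2=p^2\,\frac{ap-1}{ap+1},\qquad\beta_3=\beta_4=p^2\,\frac{bp-1}{bp+1}.
\]
A weakly consistent $C^3$ potential exists if and only if $a=b$. The case $a=b=1$ is that of equal surface tensions, treated in \cite{BM}. Any change of just one of these six surface tensions rules out all $C^3$ potentials, whereas Theorem~\ref{thm:main} continues to apply.

\subsection{Quinary mixture}
Let $\sigma_{ij}=1.9$ within each of the groups $\{1,2\}$ and $\{3,4,5\}$, and let $\sigma_{ij}=1$ between the groups. Then \eqref{eq:tri} holds with $\gamma=0.1$. For $\xi=(3,3,-2,-2,-2)$ the quadratic form in \eqref{eq:adm} equals $-3.9$. So $\sigma$ is not admissible, and it is not $\ell^1$-embeddable either, since the form is nonnegative for $\ell^1$ metrics. Theorem~\ref{thm:metric} gives a consistent model with constant mobility that has exactly these surface tensions.

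\section{Conclusions}

A fully reduction-consistent hierarchy of Cahn--Hilliard potentials with constant mobility has been constructed for any number of phases and all admissible surface tensions. The potentials are explicit, nonnegative and locally of class $C^{2,1}$. For four or more phases, a $C^3$ potential exists only on an explicit algebraic set of surface tensions, and there a quartic suffices. Absent phases are nonlinearly stable. Under the strict triangle inequality, a large penalty parameter gives the prescribed surface tensions with purely two-phase interfaces. Two practical limitations remain: evaluating \eqref{eq:rec} involves up to $2^N$ subsystems, and the threshold $\Lambda_0$ has not been made explicit.

\appendix

\section{Well-posedness}\label{app:wp}

The argument is standard, and we include it because $F$ is not a polynomial. We use only $F\in\X$ and \eqref{eq:coer}. By a weak solution we mean a function such that, for every $T>0$,
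\[
u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;(H^1)'),\qquad \mu\in L^2(0,T;H^1),
\]
the normal derivative of $u$ vanishes on $\partial\Omega$, $u(0)=u_0$, and $\langle\partial_tu,\varphi\rangle=-M(\nabla\mu,\nabla\varphi)$ for all $\varphi\in H^1$.

Let $(u_n,\mu_n)$ be the Galerkin approximations in the eigenfunctions of the Neumann Laplacian. They satisfy
\[
\frac d{dt}\mathcal F(u_n)=-M\|\nabla\mu_n\|^2 ,
\]
and $\mathcal F(u_n(0))\to\mathcal F(u_0)$ because $F$ has at most quartic growth. Hence $u_n$ is bounded in $L^\infty(H^1)$ and $\partial_tu_n$ in $L^2((H^1)')$. Since $|DF|\le C\jb z^3$, the sequence $DF(u_n)$ is bounded in $L^\infty(L^2)$. This controls the mean of $\mu_n$, so $\mu_n$ is bounded in $L^2(0,T;H^1)$ and $\Delta u_n$ in $L^2(0,T;L^2)$. By the Aubin--Lions lemma, a subsequence converges in $C([0,T];L^2)$ and almost everywhere. The limit is a weak solution, and the energy inequality follows by lower semicontinuity.

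Let $w=u-\tilde u$ be the difference of two solutions with the same data. It has mean zero, and we put $\|w\|_*=\|\nabla(-\Delta)^{-1}w\|$. Testing with $(-\Delta)^{-1}w$ and using $|D^2F|\le C\jb z^2$, we obtain
\begin{align*}
\frac12\frac d{dt}\|w\|_*^2+\frac{3\ep M}2\|\nabla w\|^2
&\le C\int_\Omega\big(\jb u^2+\jb{\tilde u}^2\big)|w|^2dx\le C\|w\|_{L^3}^2\\
&\le C\|w\|\|\nabla w\|\le C\|w\|_*^{1/2}\|\nabla w\|^{3/2}.
\end{align*}
The inequalities of Young and Gronwall give $w=0$.

\section{The four-phase identity}\label{app:b}

Let $N=4$. For fixed $i$, the families $(v_j-v_i)_{j\ne i}$ and $(Dc_j)_{j\ne i}$ are dual bases. Their Gram matrices $(g^i_{jk})_{j,k\ne i}$ and $(\alpha_{jk})_{j,k\ne i}$ are therefore inverse to each other. The determinant of the latter is $\mathcal D=(6\,\mathrm{vol})^{-2}$ for every $i$, where $\mathrm{vol}$ is the volume of the tetrahedron. By Cramer's rule, for $\{i,j,k,l\}=\{1,2,3,4\}$,
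\[
g^i_{jk}=\frac{\alpha_{jl}\alpha_{kl}-\alpha_{jk}\alpha_{ll}}{\mathcal D}.
\]
By \eqref{eq:DG}, $b_l=4\sum_{i\ne l}\alpha_{il}\,g^i_{jk}$, where $\{j,k\}$ is the complement of $\{i,l\}$. Consequently,
\[
\frac{b_l}{\alpha_{ll}}=\frac4{\mathcal D}\Big(3\beta_l-\big(\alpha_{12}\alpha_{34}+\alpha_{13}\alpha_{24}+\alpha_{14}\alpha_{23}\big)\Big),
\]
which is the second identity in \eqref{eq:b}.

\end{document}
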